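# The $t_3,\bar t_4$ conjecture is false: derivatives of link polynomials as obstructions to twist moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove Przytycki's conjecture (Kirby's Problem 1.59(4)) that $t_3$- and $\bar t_4$-moves reduce every oriented link to a trivial link. This completes the list of systems of twist moves that trivialize all links. The obstruction is a logarithmic derivative of the HOMFLYPT polynomial, and it takes every value in $\mathbb Z[\frac12]/\mathbb Z$. The same method applied to the Jones polynomial gives knots whose 4-move unknotting number is at least exponential in the crossing number, and infinitely many 4-move classes in one link-homotopy class. It also gives counterexamples to the Montesinos–Nakanishi conjecture that the third Burnside group does not detect.

## 1. Introduction

An *$n$-move* inserts or removes $n$ half-twists in two strands of a link. On an oriented link it is called a $t_n$-move if the strands are parallel, and a $\bar t_n$-move ($n$ even) if they are antiparallel. Przytycki and Tsukamoto [PT] based their study of the fourth skein module on conjectures that such moves reduce every link to a trivial link, and every tangle to one of finitely many.

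### Previous results

**3-moves.** Dąbkowski and Przytycki [DP1, DP2] disproved the Montesinos–Nakanishi conjecture that 3-moves trivialize every link. Their obstruction is the Burnside group $B_L(3)$, where $B_L(n)$ is the fundamental group of the double branched cover modulo $n$-th powers. It is also the obstruction used to classify links with at most 20 crossings up to 3-moves [B+]. It disproves the $t_3,\bar t_6$ conjecture too, for which Liu [Li] recently found simpler counterexamples.

**$t_3,\bar t_4$-moves.** Przytycki conjectured that these moves trivialize every oriented link; see [Pr], [Ki, Problem 1.59(4)] and [PT, Conjecture 9.5(ii)]. Tucker [Tu] proved this for braid index at most 5, with one possible exception. To my knowledge the conjecture has remained open.

**4-moves.** Nakanishi's 1979 conjecture that 4-moves unknot every knot is open [Gr]. It holds up to 12 crossings [DJKS], and the number of moves needed for small knots is studied in [KT]. Kawauchi asked whether link-homotopic links are 4-move equivalent, and $B_L(4)$ gives a negative answer [DP2]. However, $B_L(4)$ is a quotient of a fixed finite group once the number of components is fixed, so it then separates only finitely many classes.

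### New results

Normalize the HOMFLYPT polynomial by $P(\text{unknot})=1$ and
$$xP(L_+)+x^{-1}P(L_-)=yP(L_0).$$
Let $V_L$ be the Jones polynomial. We use three classical evaluations, due to Lickorish–Millett and H. Murakami [LM, Mu].

* **(E1)** $P_L(1,1)=\pm2^{r}$ for an integer $r\ge0$.
* **(E2)** $|V_L(e^{i\pi/3})|^2=3^{d(L)}$, where $3^{d(L)+1}$ is the number of Fox 3-colourings.
* **(E3)** $|V_K(i)|=1$ for a knot $K$. Also, $V_L(i)=0$ if some component has odd linking number with the rest of $L$.

Define
$$\alpha(L)=\frac{\partial_xP_L(1,1)}{P_L(1,1)}\in\mathbb Z[\tfrac12].$$

**Theorem 1.** *The class of $\alpha(L)$ modulo $\mathbb Z$ is invariant under $t_3$- and $\bar t_4$-moves. It vanishes on trivial links and is additive under connected sum and split union. Moreover:*

*(a) The closure of the 5-braid $(\sigma_1\sigma_2\sigma_3\sigma_4)^{15}\sigma_1$ has $\alpha=-123/2$. Hence the $t_3,\bar t_4$ conjecture is false.*

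*(b) If $3\mid n$, the torus link $T(n,2n)$ has*
$$\alpha=-2n(n-1)+\frac n3-\frac89\bigl(1-(-2)^{-n}\bigr).$$
*Hence $\alpha$ takes every value in $\mathbb Z[\frac12]/\mathbb Z$, and no finite list of links generates all links under these moves, connected sums and split unions.*

Part (a) also answers [PT, Problem 9.6(ii)] negatively: the tangle $(\sigma_1\sigma_2\sigma_3\sigma_4)^{15}$ is not $t_3,\bar t_4$-equivalent to the trivial braid. A $t_3$-move between two components merges them, so there are also counterexamples that are knots.

**Corollary 2.** *Let $p,k\ge1$. The moves $t_p$ and $\bar t_{2k}$ reduce every oriented link to a trivial link if and only if $p\le2$ or $k=1$.*

Let $u_n(K)\in\mathbb N\cup\{\infty\}$ be the least number of $n$-moves that turn $K$ into the unknot.

**Theorem 3.** *(a) For every $m\ge3$ with $m\not\equiv2\pmod4$ there is a knot $K_m$ with at most $6m$ crossings and*
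$$u_4(K_m)\ge2^{\lfloor m/2\rfloor}.$$

*(b) The link-homotopy class of $T(4,4)$ contains infinitely many links that are pairwise inequivalent under 4-moves.*

For 3-moves, define
$$\varphi(L)=\frac1{\sqrt3}\,\frac{d}{d\theta}\log|V_L(e^{i\theta})|\Big|_{\theta=\pi/3}+\frac{d(L)}6 .$$
This number is rational, because $|V_L(e^{i\theta})|^2$ is an integer polynomial in $2\cos\theta$.

**Theorem 4.** *A 3-move changes $\varphi$ by $0$ or $\pm1$, and $\varphi$ vanishes on trivial links. Moreover:*

*(a) There is a closed 7-braid with $\varphi=-4/3$ whose third Burnside group is that of the trivial 7-component link.*

*(b) The values of $\varphi$ modulo $\mathbb Z$ include all of $\mathbb Z[\frac13]/\mathbb Z$.*

*(c) For each $n\ge5$ there are infinitely many $n$-string tangles without closed components that are pairwise inequivalent under 3-moves. This remains true if arbitrary split links and connected summands may be added and removed.*

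*(d) There are knots $J_j$ with at most $80j$ crossings and no nontrivial 3-colouring such that $u_3(J_j)\ge3^j-O(j)$.*

Part (c) disproves the finiteness conjecture [PT, Conjecture 2.1(iv)], even in this weakened form. The fourth skein relation specializes to the 3-move. So over the universal coefficient ring, the fourth skein module of $n$-tangles, $n\ge5$, is not finitely generated even as a module over the skein algebra of $S^3$.

We do not decide Nakanishi's conjecture. Theorem 3(a) says that either it is false or unknotting can require exponentially many moves. Likewise, we do not know whether $u_3(J_j)$ is finite.

**The method.** Using special values of link polynomials to study twist moves goes back to [Pr]. At the points in (E1)–(E3), a twist move changes the logarithmic derivative in a tightly controlled way. On the other hand, some braid representations have weights that vanish at these points. They contribute nothing to the value, but they do contribute to the derivative. Their contribution can have a large denominator or be exponentially large.

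Throughout, $\Omega_n=(\sigma_1\cdots\sigma_{n-1})^n$ is the full twist, $\zeta=e^{i\pi/6}$ and $\omega=\zeta^4$. We put $[k]=(q^k-q^{-k})/(q-q^{-1})$. At $q=\zeta$,
$$[1],\dots,[8]=1,\ \sqrt3,\ 2,\ \sqrt3,\ 1,\ 0,\ -1,\ -\sqrt3 .$$

## 2. The $t_3,\bar t_4$ conjecture

### 2.1 Invariance

At $(1,1)$ the skein relation reads $P(L_+)+P(L_-)=P(L_0)$. By (E1), the three absolute values are $2^r,2^r,2^{r+1}$ in some order. Thus *twice the ratio of any two values in a skein triple is an integer.*

Let $L_k$ be obtained from $L$ by inserting $k$ positive crossings in two strands. If the strands are parallel, two applications of the skein relation give
$$P(L_3)=-x^{-3}y\,P(L)+x^{-2}(y^2-1)P(L_1).$$
Setting $y=1$ shows that $\alpha(L_3)=\alpha(L)-3$.

If the strands are antiparallel, let $L_\infty$ be the oriented smoothing of an inserted crossing. Then
$$P(L_4)=x^{-4}P(L)+x^{-1}y(1-x^{-2})P(L_\infty),$$
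and so
$$\alpha(L_4)=\alpha(L)-4+2\,\frac{P_{L_\infty}(1,1)}{P_L(1,1)}.$$
The last term is an integer, because $(L_2,L,L_\infty)$ is a skein triple. Inserting negative twists is the inverse of inserting positive ones. Hence $\alpha$ modulo $\mathbb Z$ is invariant.

The polynomial $P$ is multiplicative under connected sum. A split union introduces an extra factor $(x+x^{-1})/y$, whose $x$-derivative vanishes at $(1,1)$. So $\alpha$ is additive and vanishes on trivial links.

### 2.2 The character formula

We use Ocneanu's formula for $P$ in terms of Hecke algebra characters [Jo]. Let $\chi_\lambda$, for $\lambda\vdash n$, be the irreducible characters of the Hecke algebra with relation $(\sigma_j-q)(\sigma_j+q^{-1})=0$, where $\chi_{(n)}(\sigma_j)=q$. Put
$$\{c\}=\frac{aq^c-a^{-1}q^{-c}}{q-q^{-1}},\qquad w_\lambda=\prod_{\square\in\lambda}\frac{\{\text{content}(\square)\}}{[\text{hook}(\square)]},\qquad F(\beta)=\sum_{\lambda\vdash n}w_\lambda\chi_\lambda(\beta).$$
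If $\beta\in B_n$ has exponent sum $e$, then
$$P_{\hat\beta}\bigl(-ia,\,-i(q-q^{-1})\bigr)=a^{-e}F(\beta)/\{0\}. \tag{1}$$
The full twist acts in the representation $\lambda$ by $q^{2c(\lambda)}$, where $c(\lambda)$ is the sum of the contents. The point $(x,y)=(1,1)$ corresponds to $(a,q)=(i,\zeta)$, where $\{c\}=[3+c]$.

### 2.3 Proof of Theorem 1(a)

The braid is $\beta=\Omega_5^3\sigma_1$. Fix $q=\zeta$; no denominator vanishes, since all hook lengths are at most 5. Then $\Omega_5^3$ acts by $(-1)^{c(\lambda)}$.

The partitions of 5 have content sums $10,5,2,0,-2,-5,-10$. The odd ones belong to $\lambda=(4,1)$ and $\lambda'=(2,1,1,1)$. Therefore
$$F(\beta)-F(\sigma_1)=-2\bigl((3\zeta-\zeta^{-1})\,w_\lambda+(\zeta-3\zeta^{-1})\,w_{\lambda'}\bigr),$$
where
$$w_\lambda=\frac{\{-1\}\{0\}\{1\}\{2\}\{3\}}{[5][3][2]},\qquad w_{\lambda'}=\frac{\{1\}\{0\}\{-1\}\{-2\}\{-3\}}{[5][3][2]}.$$

At $a=i$ we have $\{\pm3\}=0$ and $a\partial_a\{\pm3\}=\pm2i$. The remaining factors in each weight multiply to $\sqrt3$. So $F(\beta)-F(\sigma_1)$ vanishes at $a=i$, and there
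$$a\partial_a\bigl(F(\beta)-F(\sigma_1)\bigr)=-2\cdot2i\sqrt3\cdot2(\zeta+\zeta^{-1})=-24i .$$

The closure of $\sigma_1\in B_5$ is a trivial link, and $F(\sigma_1)=a\{0\}^4=16i$. The two exponent sums differ by 60, so (1) gives
$$\alpha(\hat\beta)=-60+\frac{-24i}{16i}=-\frac{123}2. \qquad\square$$

### 2.4 Proof of Theorem 1(b)

The link is the closure of $\Omega_n^2$, which has $e=2n(n-1)$. Restrict (1) to the curve $a=q^3$, and let $D$ denote $q\,d/dq$ at $q=\zeta$. Then $Dx=3$ and $Dy=-i\sqrt3$. Since $P$ has real coefficients,
$$3\alpha=\operatorname{Re}D\log P. \tag{2}$$

By the hook-content formula [Mac], on this curve $w_\lambda$ is the Schur polynomial $s_\lambda=s_\lambda(q^2,1,q^{-2})$. Let $f^\lambda=\chi_\lambda(1)$. Summing over partitions with at most three rows, we have
$$F(\Omega_n^2)=\sum f^\lambda s_\lambda\, q^{4c(\lambda)},\qquad [3]^n=\sum f^\lambda s_\lambda .$$

Put $(l_1,l_2,l_3)=(\lambda_1+2,\lambda_2+1,\lambda_3)$. Then $2c(\lambda)=\sum l_j^2-5n-5$, and $\sum l_j=n+3$ is divisible by 3. There are therefore two cases.

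* The $l_j$ are distinct modulo 3. Then $\omega^{c(\lambda)}=1$.
* The $l_j$ are all congruent modulo 3. Then $\omega^{c(\lambda)}=\omega^2$. Two of the $l_j$ agree modulo 6, so Weyl's determinant formula gives $s_\lambda=0$ at $q=\zeta$.

Let $G$ be the sum of $f^\lambda s_\lambda$ over the second case. It follows that $F(\Omega_n^2)=2^n$ at $q=\zeta$, and that
$$D\bigl(F(\Omega_n^2)-[3]^n\bigr)=(\omega^2-1)\,DG+4\sum f^\lambda c(\lambda)s_\lambda\big|_{q=\zeta}. \tag{3}$$
By Frobenius's formula for the character of a transposition, the last sum is $\binom n2(q^4+1+q^{-4})[3]^{n-2}$. This vanishes at $q=\zeta$.

To compute $G$, start from
$$(u_1+u_2+u_3)^n\prod_{j<k}(u_j-u_k)=\sum f^\lambda\det(u_j^{l_k})$$
and substitute $u=(e^{i\theta},1,e^{-i\theta})$, where $q=e^{i\theta/2}$. Each monomial on the right becomes $e^{i(l_j-l_k)\theta}$ with $j\ne k$. Averaging over shifts of $\theta$ by multiples of $2\pi/3$ keeps exactly the second case. Thus
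$$G=\frac{g(\theta)+g(\theta+2\pi/3)+g(\theta-2\pi/3)}{3(1-\cos\theta)\sin\theta},\qquad g(\theta)=(1-\cos\theta)\sin\theta\,(1+2\cos\theta)^n .$$

At $\theta=\pi/3$ the numerator vanishes and the denominator is $3\sqrt3/4$. Also
$$g'(\pm\pi/3)=2^n(1-3n/8),\qquad g'(\pi)=-2(-1)^n.$$
Since $D=-2i\,d/d\theta$ and $-2i(\omega^2-1)=2\sqrt3\,\omega$, expression (3) equals
$$\tfrac{16}3\,\omega\,\bigl(2^n(1-3n/8)-(-1)^n\bigr).$$
The number $D\log[3]$ is purely imaginary. Hence (1) and (2) give
$$3\alpha=-6n(n-1)-\tfrac83\bigl(1-\tfrac{3n}8-(-2)^{-n}\bigr),$$
which is the stated formula.

This value has order $2^{n-3}$ in $\mathbb Z[\frac12]/\mathbb Z$. By additivity, every element of that group is attained. The group is not finitely generated, which gives the last assertion. $\square$

### 2.5 Proof of Corollary 2

The moves $t_1$, $t_2$ and $\bar t_2$ each realize crossing changes, so the condition is sufficient.

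Now let $p\ge3$ and $k\ge2$. Passing to divisors, we may assume that $k$ is prime and that $p$ is 4 or an odd prime. Three cases are special:

* $(p,k)=(3,2)$ is Theorem 1.
* $(p,k)=(3,3)$ follows from [DP1], or from Theorem 4.
* For $(p,k)=(4,2)$, linking numbers modulo 2 are invariant, so the Hopf link is a counterexample.

The other cases follow by the methods of [Pr]. Let $L$ be the Hopf link if $p\ne3$, and the figure-eight knot if $p=3$ (so $k\ge5$).

Choose $t\ne1$ in $\overline{\mathbb F}_k$ with $\sum_{j=0}^{p-1}(-t)^j=0$. Both moves preserve the dimension of the space of Alexander colourings with parameter $t$, because their Burau matrices are the identity (see [PT, §9]). The Alexander polynomial of $L$ is $1-t\ne0$, respectively $t^2-3t+1=-2t\ne0$. So this dimension is 1, and the only trivial link to which $L$ could be equivalent is the unknot.

Next take $x=ie^{i\pi/k}$ and $y=2\cos(\pi/p)$. By the skein relation, $t_p$ multiplies $P$ by $-x^{-p}$ and $\bar t_{2k}$ preserves $P$. It therefore suffices to show that $|P(L)|\ne1$.

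For the Hopf link, $P=(y^2-1-x^{-2})/(xy)$, so
$$y^2(|P|^2-1)=2(y^2-1)\bigl(\cos\tfrac{2\pi}p+\cos\tfrac{2\pi}k\bigr).$$
This vanishes only if $p=3$ or $\frac1p+\frac1k=\frac12$, and neither holds here. For the figure-eight knot, $P=y^2-1-x^2-x^{-2}=2\cos(2\pi/k)\ne\pm1$. $\square$

## 3. Temperley–Lieb preliminaries

From now on $q=e^{i\theta/2}$ with $0<\theta<\pi$, and a prime on a function of $\theta$ denotes its derivative. We use the Kauffman bracket with $-A^2=q$, loop value $\delta=[2]$ and $\langle\emptyset\rangle=1$. Thus $|\langle L\rangle|=\delta\,|V_L(e^{i\theta})|$. The symbol $\doteq$ means equality up to a smooth scalar factor of modulus one.

An $n$-string tangle defines an element of the Temperley–Lieb algebra $TL_n$, which has generators $e_1,\dots,e_{n-1}$. Let $\operatorname{tr}$ denote the bracket of the closure. Let $\operatorname{Tr}_k$ be the ordinary trace on the standard module $W_k$ with $k$ through-strands. We use these standard facts [Jo, KL].

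* $\operatorname{tr}X=\sum_k[k+1]\operatorname{Tr}_kX$.
* Up to a common factor of modulus one, $\Omega_n$ acts on $W_k$ by $e^{ik(k+2)\theta/4}$.
* If $[1],\dots,[n]\neq0$, then $TL_n$ is semisimple. The Jones–Wenzl idempotent $p_n$ spans the elements killed by all $e_j$. It acts as 1 on $W_n$ and as 0 on the other $W_k$.
* Closing an outer strand of $p_n$ gives $\frac{[n+1]}{[n]}p_{n-1}$. Every closed diagram containing $p_n$ is a multiple of $\operatorname{tr}p_n=[n+1]$.

Suppose $L_k$ is obtained from $L_0$ by inserting $\sigma_1^k$ in two strands, and $L_\infty$ by inserting $e_1$. Then
$$A^{-k}\langle L_k\rangle=\langle L_0\rangle+(s^k-1)\langle L_\infty\rangle/\delta,\qquad s=-e^{-i\theta}. \tag{4}$$
When $\langle L_0\rangle\ne0$ we write $\rho=\langle L_\infty\rangle/(\delta\langle L_0\rangle)$.

Let $\operatorname{rot}$ rotate a tangle by moving every endpoint one step around the boundary. It acts linearly on $TL_n$ by permuting the diagram basis.

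**Lemma 5.** *If $\theta=2\pi/(n+1)$, then $\operatorname{rot}(p_n)=\pm p_n$.*

*Proof.* Here $[n+1]=0$. So $p_n$ is killed by joining any two adjacent endpoints, including the pairs at the two sides. The same then holds for $\operatorname{rot}(p_n)$, which is therefore a multiple of $p_n$. The multiplier is real, and it is a root of unity because $\operatorname{rot}^{2n}=1$. $\square$

## 4. Four-moves: proof of Theorem 3

### 4.1 Part (a)

For a knot $K$, put
$$\nu(K)=\tfrac12\,\frac d{d\theta}\log|V_K(e^{i\theta})|\Big|_{\theta=\pi/2}.$$
At $\theta=\pi/2$ we have $s=i$. By (4), a 4-move changes $\nu$ by $\pm\frac12\operatorname{Re}(-4i\rho)=\pm2\operatorname{Im}\rho$. If $L_0$ is a knot, so is $L_2$. Then (E3) and (4) give $|1-2\rho|=1$, so $|2\operatorname{Im}\rho|\le1$. Hence
$$u_4(K)\ge|\nu(K)|. \tag{5}$$

Let $Q=\operatorname{rot}(\Omega_3)$, a tangle with six crossings, and let $K_m$ be the closure of $Q^m$. The strings of $Q$ join the same endpoints as those of $H=\operatorname{rot}(1)$, which is $e_1e_2$ or $e_2e_1$. We have $H^2=H$ with no closed loop, and the closure of $H$ is one circle. So $K_m$ is a knot.

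Write $\tau=e^{i\theta}$. Then $\Omega_3\doteq1+(\tau^3-1)p_3$, where
$$p_3=1+\frac{e_1e_2+e_2e_1}{[3]}-\frac{[2]}{[3]}(e_1+e_2).$$
Rotation permutes $1,e_1e_2,e_2e_1$ cyclically and exchanges $e_1$ and $e_2$. Hence
$$\operatorname{rot}(p_3)=p_3+(1-1/[3])(H-1).$$

The elements $H$, $p_3$ and $1-H-p_3$ are orthogonal idempotents. Their traces are $\delta$, $2\delta\cos\theta$ and $\delta$. Putting $\eta=(\tau^3-1)/[3]=\tau^2-\tau$, we obtain
$$Q^m\doteq H+\eta^mp_3+(-2\eta\cos\theta)^m(1-H-p_3). \tag{6}$$
Consequently
$$|V_{K_m}(e^{i\theta})|=\bigl|1+2\eta^m\cos\theta+(-2\eta\cos\theta)^m\bigr| .$$

At $\theta=\pi/2$ we have $\eta=-1-i$. So for $m\ge2$,
$$\nu(K_m)=-\operatorname{Re}\,(-1-i)^m.$$
This has absolute value $2^{\lfloor m/2\rfloor}$ when $m\not\equiv2\pmod 4$. Now apply (5). $\square$

### 4.2 Part (b)

Call a 4-component link *odd* if every component has odd linking number with the union of the other three. The link $T(4,4)$ is odd, and 4-moves preserve oddness.

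**The invariant.** Let $L_0$ be odd. The site of a 4-move misses some component. Passing to $L_\infty$ does not change the mod 2 linking number of that component with the rest. By (E3), both $\langle L_0\rangle$ and $\langle L_\infty\rangle$ vanish at $\pi/2$. So the last term of (4), with $k=4$, vanishes to second order. Thus
$$|\langle L\rangle'(\pi/2)|=\sqrt2\,\Bigl|\frac{dV_L}{dt}(i)\Bigr|$$
is a 4-move invariant of odd links.

**The links.** For $m\ge3$, let $U_m=\operatorname{rot}^{-1}(Q^m)$, which is a 3-string link. Let $Y_m$ be the closure of $(U_m\otimes1)\Omega_4$.

We claim that $U_m$ is link-homotopically trivial. In $QH$ and in $HQ$, a cap of $H$ joins adjacent ends of two different strings of the full twist. This cap can be pulled through the twist, so both tangles are isotopic to $H$.

Replacing a factor $Q$ of $Q^m$ by $H$ amounts to changing crossings in that factor. Doing this in any nonempty set of the $m$ factors gives $H$. By the usual alternating-sum argument [Oh], all finite type invariants of order less than $m$ agree on $U_m$ and the trivial string link. The linking numbers and the triple linking number have order at most 2 [BN], and they classify 3-string links up to link homotopy [HL]. This proves the claim. So $Y_m$ is link-homotopic to $T(4,4)$, and in particular it is odd.

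**The computation.** The $TL_4$-modules $W_0,W_2,W_4$ restrict to the $TL_3$-modules $W_1$, $W_1\oplus W_3$, $W_3$. Hence
$$\langle Y_m\rangle\doteq(1+[3]\tau^2)\operatorname{Tr}_1U_m+([3]\tau^2+[5]\tau^6)\operatorname{Tr}_3U_m .$$
The two coefficients are $\sum_{j=0}^3\tau^j$ and $\sum_{j=1}^8\tau^j$. Both vanish at $\tau=i$, where their derivatives $\tau\,d/d\tau$ are $-2-2i$ and $4-4i$.

At $\theta=\pi/2$ we have $[3]=1$, so rotation fixes $p_3$. Then (6) gives $U_m\doteq1+(-1-i)^mp_3$. Therefore
$$|\langle Y_m\rangle'(\pi/2)|=\bigl|-8i+(4-4i)(-1-i)^m\bigr|.$$
This tends to infinity with $m$, so the $Y_m$ lie in infinitely many 4-move classes. $\square$

## 5. Three-moves: proof of Theorem 4

Values and derivatives in this section are taken at $\theta=\pi/3$. There
$$[2]'=-\tfrac12,\qquad[4]'=-\tfrac72,\qquad[6]'=-6,\qquad[8]'=-\tfrac52 .$$
The definition of $\varphi$ becomes
$$\varphi(L)=\tfrac1{\sqrt3}\Bigl(\log\bigl|\langle L\rangle/\delta^{d(L)+1}\bigr|\Bigr)'. \tag{7}$$
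So $\varphi$ vanishes on trivial links and is additive under connected sum.

### 5.1 Invariance

Here $s=\omega$. Put $z_k=1+(\omega^k-1)\rho$ and $n_k=|z_k|^2$. By (4), $d(L_3)=d(L_0)$ and
$$\varphi(L_3)-\varphi(L_0)=\tfrac1{\sqrt3}\operatorname{Re}(-3i\rho)=\sqrt3\operatorname{Im}\rho=\tfrac12(n_2-n_1).$$

By (E2), $n_1$ and $n_2$ are integer powers of 3, and $n_0=1$. All terms in the state sum for $\langle L_1\rangle$ have the same degree in $A$ modulo 4. Hence $\rho\in\mathbb Q(A^4)=\mathbb Q(\omega)$.

Now $z_0+\omega z_1+\omega^2z_2=0$. The field $\mathbb Q(\omega)$ has only one prime above 3, so the ultrametric inequality shows that the smallest $n_k$ occurs at least twice. By the triangle inequality, the largest is at most four times the smallest. Thus $(n_1,n_2)$ is one of $(1,1)$, $(1,3)$, $(3,1)$, $(\frac13,\frac13)$. The change in $\varphi$ is therefore $0$ or $\pm1$.

### 5.2 The double full twist

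Let $Z=\Omega_5^2$, normalized to act on $W_1,W_3,W_5$ by $1,e^{6i\theta},e^{16i\theta}$. Put $b=\omega^2-1$. Then
$$Z=1+b\,p_5\qquad\text{at }\theta=\pi/3. \tag{8}$$

As an illustration, $\operatorname{tr}Z=\delta^5+4[4](e^{6i\theta}-1)+[6](e^{16i\theta}-1)$. So (7) gives
$$\varphi(T(5,10))=\frac{\operatorname{Re}(-6b)}{\sqrt3\cdot9\sqrt3}=\frac13.$$
This recovers the counterexample of [DP1] from the Jones polynomial alone.

### 5.3 Part (a)

In $B_7$, let $Z_1$ and $Z_2$ be copies of $Z$ on strands 1–5 and 3–7. Let $L$ be the closure of $Z_1Z_2Z_1^{-1}Z_2^{-1}$.

**The Burnside group.** The braid group acts on the free exponent-3 group $B(7,3)=\langle y_1,\dots,y_7\rangle$ by
$$\sigma_j:\quad y_j\mapsto y_jy_{j+1}^{-1}y_j,\qquad y_{j+1}\mapsto y_j.$$
The Burnside group of a closed braid $\hat\beta$ is the quotient by the relations $\beta(y_j)=y_j$ and $y_7=1$. As computed in [DP2, §2], for $j\le5$,
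$$Z_1(y_j)=(uv)\,y_j\,(vu)^{-1},\qquad u=y_1y_2^{-1}y_3y_4^{-1}y_5,\quad v=y_1^{-1}y_2y_3^{-1}y_4y_5^{-1}.$$

Let $\gamma_k$ denote the lower central series. The elements $uv$ and $vu$ are conjugate and lie in $\gamma_2$. So $Z_1$ acts trivially modulo $\gamma_3$, and likewise $Z_2$.

In a group of exponent 3, $\gamma_3$ is central [LW]. Each of the two automorphisms therefore has the form $g\mapsto g\,h(g)$, where $h$ is a homomorphism to the abelian group $\gamma_3$. Such an $h$ kills $\gamma_3$, so the two automorphisms commute. Their commutator acts trivially, and $B_L(3)\cong B(6,3)$, as for the trivial link.

**The value of $\varphi$.** Let $X_1,X_2\in TL_7$ be the copies of $p_5$ on strands 1–5 and 3–7. With $\varepsilon=\theta-\pi/3$, (8) gives
$$Z_j=1+bX_j(\theta)+\varepsilon C_j+O(\varepsilon^2)$$
for some $C_j$. At $\pi/3$, every trace containing an $X_j$ vanishes. So the first-order contribution of the $C_j$ to $\langle L\rangle$ is $\operatorname{tr}(C_1+C_2-C_1-C_2)=0$.

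We have $(1+bX_j)^{-1}=1+\bar bX_j$, with $b+\bar b=-3$ and $b\bar b=3$. Expanding the commutator gives
$$\langle L\rangle=\delta^7+9f+O(\varepsilon^2),\qquad f=\operatorname{tr}\bigl((X_1X_2)^2\bigr)-\operatorname{tr}(X_1X_2).$$

Now $X_1X_2=(p_5\otimes p_2)(p_2\otimes p_5)$. By the Clebsch–Gordan rule, each of these two factors has rank one on $W_3,W_5,W_7$ and is zero on $W_1$. Put $\xi_k=\operatorname{Tr}_k(X_1X_2)$. Then $\xi_7=1$ and
$$f=[6]\,\xi_5(\xi_5-1)+[4]\,\xi_3(\xi_3-1).$$

The module $W_5$ has a basis of six one-cup diagrams. Its Gram matrix $\Gamma$ is tridiagonal, with diagonal entries $\delta$ and off-diagonal entries 1. Thus $(\Gamma^{-1})_{jk}=(-1)^{j+k}[j][7-k]/[7]$ for $j\le k$. The two factors above are the orthogonal projections onto the fifth and second vectors of the dual basis. Hence
$$\xi_5=\frac{\bigl((\Gamma^{-1})_{25}\bigr)^2}{(\Gamma^{-1})_{22}(\Gamma^{-1})_{55}}=\frac{[2]^2}{[5]^2},$$
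which equals 3 at $\pi/3$.

Closing the four outer strands first gives
$$[8]+[6]\xi_5+[4]\xi_3=\operatorname{tr}(X_1X_2)=[6]^2/[4].$$
At $\pi/3$ this yields $\xi_3=1$ and $[4]\xi_3'=\frac52+18+\frac72=24$. Therefore $f=0$ and $f'=-36+24=-12$. So $d(L)=6$, and
$$\varphi(L)=\frac{9\cdot(-12)}{\sqrt3\cdot27\sqrt3}=-\frac43. \qquad\square$$

### 5.4 Parts (b), (c) and (d)

Let $R_\pm=\operatorname{rot}^{\pm2}(Z)$ and $E_\pm=\operatorname{rot}^{\pm2}(1)$. Each $E_\pm$ has one through-strand, two nested caps and two nested cups. Composing the diagrams gives
$$E_+^2=E_+,\qquad (E_+E_-)^2=\delta^4E_+E_-.$$
The first product creates no closed loop, and the closure of $E_+$ is one circle. Since $Z$ is a pure braid, $R_+^m$ has no closed components, and its closure is a knot with at most $40m$ crossings.

By (8) and Lemma 5, at $\pi/3$ we have
$$R_\pm=E_\pm+b\,p_5,\qquad E_\pm p_5=p_5E_\pm=0. \tag{9}$$

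**Proof of (c).** At $\pi/3$, a 3-move multiplies the bracket of a tangle by a nonzero scalar. By (E2), so does adding a split link or a connected summand. By (9), $R_+^m=E_++b^mp_5$. These elements are pairwise non-proportional, because $|b|=\sqrt3$. For $n>5$, add straight strands. $\square$

**Lemma 6.** *Suppose a 5-string tangle $M$ has bracket $N+\beta p_5$ at $\pi/3$, up to a factor of modulus one. Suppose that $N$ is a nonzero multiple of a diagram with one through-strand, and that $N^2=\kappa N$ with $\kappa>0$. Then the closure $L_m$ of $M^m$ has $3^{d(L_m)}=\kappa^{2m}$, and there are constants $c_0,c_1$ such that*
$$\varphi(L_m)=c_0+c_1m-2\operatorname{Re}\,(\beta/\kappa)^m\qquad(m\ge2).$$

*Proof.* Normalize away the factor of modulus one, and expand
$$\operatorname{tr}M^m=[2]\operatorname{Tr}_1M^m+[4]\operatorname{Tr}_3M^m+[6]\operatorname{Tr}_5M^m.$$
On $W_1$, the element $M(\pi/3)$ acts as the rank-one operator $N$. So $\operatorname{Tr}_1M^m$ has value $\kappa^m$ and derivative $m\kappa^{m-2}\operatorname{Tr}_1(NM')$. On $W_3$ it acts as zero, so the middle term vanishes to second order. The last term has value 0 and derivative $-6\beta^m$. Now divide by $\operatorname{tr}M^m=\sqrt3\,\kappa^m$ and use (7). $\square$

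**Proof of (d).** Let $J_j$ be the closure of $R_+^{2j}$. Apply Lemma 6 with $\kappa=1$ and $\beta=b$. It gives $d(J_j)=0$. Since $b^2=-3\omega^2$, we have $|2\operatorname{Re}b^{2j}|\ge3^j$. By §5.1,
$$u_3(J_j)\ge|\varphi(J_j)|\ge3^j-O(j). \qquad\square$$

**Proof of (b).** Apply Lemma 6 to $M=R_+R_-$. Here $\kappa=9$ and $\beta=b^2$, so $\beta/\kappa=-\omega^2/3$. For $j\ge1$,
$$\varphi(L_{6j+12})-2\varphi(L_{6j+6})+\varphi(L_{6j})=-2\cdot3^{-6j}(1-3^{-6})^2.$$
This has order $3^{6j+12}$ modulo $\mathbb Z$. The values of $\varphi$ form a submonoid of the torsion group $\mathbb Q/\mathbb Z$, hence a subgroup. That subgroup has elements of arbitrarily large 3-power order, so it contains $\mathbb Z[\frac13]/\mathbb Z$. $\square$
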